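\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large On a problem of Nathanson related to thin and minimal asymptotic bases of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $P$ be a set of odd primes such that every large integer $n\equiv h\pmod 2$ is a sum of $h$ elements of $P$. Its counting function satisfies $P(x)\gg x^{1/h}$, and in 1986 Wirsing showed that $P(x)\ll(x\log x)^{1/h}$ is attainable for $h\ge3$. We prove that $P(x)\ll(x\log\log x)^{1/h}$ is attainable for every $h\ge4$, and that $\log\log x$ can be replaced by any given iterate of the logarithm once $h$ is large enough. Moreover, the sets we construct are minimal: no prime can be removed from them.

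\section{Introduction}

For a set $A$ of nonnegative integers and an integer $h\ge2$, let $hA$ be the set of sums of $h$ elements of $A$, with repetitions allowed, and let $A(x)$ be the number of elements of $A$ up to $x$. If $hA$ contains all large integers, then $A$ is an \emph{asymptotic basis of order $h$}, and a counting argument gives $A(x)\gg x^{1/h}$. Such a basis is \emph{thin} if $A(x)\ll x^{1/h}$, and \emph{minimal} if none of its proper subsets is an asymptotic basis of order $h$. Both notions arise when one looks for extremal examples in the Erd\H{o}s--Tur\'an conjecture \cite{ET}.

In 1937, Raikov \cite{Ra} and St\"ohr \cite{St37} constructed thin bases of every order. Minimal bases were defined by St\"ohr \cite{St55} in 1955, and their existence is due to H\"artter \cite{Ha}. In 1974, Nathanson \cite{Na74} found a basis of order $2$ which is both thin and minimal. Recently, Chen \cite{Ch1} answered a question from \cite{Na74} by splitting the nonnegative integers into a minimal basis and a maximal nonbasis of any given order.

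In these constructions one may use whichever integers are convenient. It is much harder to find extremal bases inside the classical bases, namely the squares, the $k$-th powers and the primes; see Erd\H{o}s and Nathanson \cite{EN87}. Chen \cite{Ch2} has shown that the squares contain a minimal asymptotic basis of order $4$. For thinness the question is the following \cite[Section 2]{Na23}.

\medskip
\noindent{\bf Nathanson's Problem.} Do the classical bases contain thin bases?
\medskip

For the squares this was studied in 1980 by Choi, Erd\H{o}s and Nathanson \cite{CEN}. For the primes one has to take parity into account. We call a set $P$ of odd primes an \emph{$h$-basis} if $hP$ contains every large integer $n\equiv h\pmod2$, and a \emph{minimal $h$-basis} if, in addition, no proper subset of $P$ is an $h$-basis.

In 1986, Wirsing \cite{Wi} proved that for every $h\ge3$ there is an $h$-basis with
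\begin{equation}\label{wirsing}
 P(x)\ll(x\log x)^{1/h}.
\end{equation}
In 2000, Vu \cite{Vu} obtained the same bound in Waring's problem. In 2007, Granville \cite{Gr} obtained \eqref{wirsing} for $h=2$ under a quantitative form of Goldbach's conjecture. In 2025, T\'afula \cite{Ta} extended \eqref{wirsing} to powers of primes, with control of the representation function. The logarithm is the price of choosing the elements independently at random, and to our knowledge \eqref{wirsing} has not been improved for any $h$.

We improve \eqref{wirsing} for all $h\ge4$, and obtain minimality at the same time. Write $\log_r x$ for the $r$-fold iterated logarithm.

\begin{theorem}\label{thm1}
For every integer $h\ge4$, there is a minimal $h$-basis $P$ of primes with
\[
 P(x)\ll(x\log\log x)^{1/h}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
For all integers $r\ge3$ and $h\ge5\cdot2^{r-1}-6$, there is a minimal $h$-basis $P$ of primes with
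\[
 P(x)\ll x^{1/h}(\log_r x)^{2/h}.
\]
\end{theorem}

Thus, for large orders, the primes come within any prescribed iterated logarithm of containing a thin basis. We do not reach the bound $O(x^{1/h})$ itself, and our method does not cover $h=3$.

The idea is to use random selection only to cover a progression whose length is a power of $\log x$. This costs a factor $\log\log x$ instead of $\log x$. Two of the patterns of primes used in the covering are so short that they have $x^{1-o(1)}$ translates inside the primes, and this allows us to move the covering to every position. For Theorem~\ref{thm2} we cover two independent progressions more cheaply, leaving a few holes in each. The integers lost through the holes of one progression form a sparse sumset in which the other progression is intact. An earlier, more expensive construction can then cover these integers at no extra cost.

The splitting of a progression into digits goes back to \cite{Ra,St37}. We secure minimality in the usual way, by giving each element infinitely many integers that cannot be represented without it, as in \cite{EN79,Ch1}.

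\section{Lemmas}

Fix $h\ge4$, and put
\[
 R=12h,\qquad \eps_0=\frac1{200h^2},\qquad B=\{b\ge1:2b+1\text{ is prime}\}.
\]
Throughout this section $Q$ is a large prime, and
\[
 \ell=\log Q,\qquad G=\mathbb Z/Q\mathbb Z,\qquad B_0=B\cap[Q,2Q).
\]
Asymptotic notation refers to $Q\to\infty$, and constants may depend on $h$. The residue of an integer $n$ in $G$ is $\bar n$. We write $[L]=\{0,1,\ldots,L-1\}$ and $\lambda[L]=\{j\lambda:j\in[L]\}$. Random elements of $G$ are always uniform and independent.

A set $W\subseteq G$ has \emph{density} $|W|/Q$ and \emph{defect} $\eps(W)=1-|W|/Q$. If $W\neq\emptyset$, $\lambda\in G$ is random and $M\le Q$, then
\begin{equation}\label{defect}
 \E\,\eps(W+\lambda[M])\le\frac{Q}{|W|M},\qquad \E\,\eps(W+\lambda[2])=\eps(W)^2.
\end{equation}
Indeed, for random $x$ the points $x-j\lambda$, $j\in[M]$, are uniform and pairwise independent. This gives the second formula, and the first follows from Chebyshev's inequality.

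Elements $\lambda_1,\ldots,\lambda_t\in G$ are called \emph{free} if they satisfy no nontrivial relation $\sum c_j\lambda_j=0$ with integers $|c_j|\le\exp(\ell^{0.98})$. A \emph{block} is a set
\[
 H=\lambda_1[L_1]+\cdots+\lambda_t[L_t],
\]
where $t=O(\log\ell)$, the \emph{directions} $\lambda_j$ are free, and the \emph{lengths} $L_j\le\exp(\ell^{0.97})$ are powers of $2$. Then $|H|=L_1\cdots L_t$, and $H$ is a direct sum of sets $\{0,2^i\lambda_j\}$. By distributing these sets among $g$ summands we obtain, for any $n_2,\ldots,n_g\ge1$, a decomposition
\begin{equation}\label{digits}
 H=F_1+\cdots+F_g,\qquad |F_1|\le\max\Big(1,\frac{2^g|H|}{n_2\cdots n_g}\Big),\qquad |F_i|\le n_i\quad(i\ge2).
\end{equation}

In Lemmas \ref{base}--\ref{complete} we introduce $O(\log\ell)$ directions in total. They are chosen a bounded number at a time, and a positive proportion of the choices is always acceptable. There are only $Q^{o(1)}$ relations to avoid. Hence we may, and do, choose all the directions so that they are jointly free, also when a construction is carried out more than once.

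The first lemma contains all that we need about primes, apart from the prime number theorem.

\begin{lemma}\label{goldbach}
For $s\in[2Q,2RQ)$ put $\rho(s)=|\{b\in B_0:s-b\in B\}|$.
\begin{itemize}
\item[(i)] We have $\rho(s)\ll Q\ell^{-2}\log\ell$ for all such $s$.
\item[(ii)] There is a constant $c_0\in(0,1)$ such that $\rho(s)\ge c_0Q\ell^{-2}$ for all but $O(Q\ell^{-2})$ such $s$.
\item[(iii)] If $k\in\{h-1,h\}$, then every $n\in[3hQ,RQ)$ has $\gg Q^{k-1}\ell^{-k}$ representations as a sum of $k$ elements of $B\cap[Q,RQ)$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\rho(s)$ counts the solutions of $p+p'=2s+2$ in primes with $2Q<p\le4Q$. Part (i) is the sieve bound \cite[Theorem 7.2]{NaBook}. Part (ii) follows from the classical estimate
\[
 \sum_{4Q<m\le4RQ}\Big|\sum_{\substack{p+p'=m\\2Q<p\le4Q}}\log p\log p'-2Q\,\mathfrak S(m)\Big|^2\ll Q^3\ell^{-2},
\]
where the singular series satisfies $\mathfrak S(m)\gg1$ for even $m$. This is the theorem of Chudakov, van der Corput and Estermann \cite[Theorem 3.7]{Va}, in the form with one prime confined to an interval. The restriction does not affect its proof. On the minor arcs one applies Vinogradov's bound to the unrestricted exponential sum and Parseval's identity to the other. On the major arcs the Siegel--Walfisz theorem applies to both sums, and the singular integral becomes $2Q$.

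For (iii), choose $k-2$ summands in $B_0$ so that the remainder $s$ is not one of the exceptions in (ii). There are $\gg(Q/\ell)^{k-2}$ such choices. Since $s>4Q$, each can be completed in $\gg Q\ell^{-2}$ ways.
\end{proof}

The next lemma covers most of a short progression with three summands.

\begin{lemma}\label{local}
Let $D$ be fixed, and let $L_1,\ldots,L_D$ be positive integers whose product $K$ satisfies $\ell^{5/2}\ll K\ll\ell^4$. Let $m_1,m_2,m_3$ be real numbers with
\[
 \ell^{1/2}\le m_i\le K/\ell,\qquad m_2,m_3\le\ell^{0.9},\qquad 1\le\omega:=m_1m_2m_3/K\le\ell^{1/4}.
\]
For at least half of all $(\lambda_1,\ldots,\lambda_D)\in G^D$, the set $H=\sum_j\lambda_j[L_j]$ has the following property. There are sets $W_2,W_3\subseteq G$ of density at least $\exp(-\ell^{0.95})$, and sets
\[
 U(x)\subseteq H,\qquad T_1(x),T_2(y),T_3(z)\subseteq B\cap[Q,(R+3)Q)\qquad(x\in G,\ y\in W_2,\ z\in W_3),
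\]
such that:
\begin{itemize}
\item[(a)] if $n\in[8Q,(R+1)Q)$ and $\bar n\in x+y+z+(H\setminus U(x))$, then $n\in T_1(x)+T_2(y)+T_3(z)$;
\item[(b)] $|T_2(y)|\ll m_2$ and $|T_3(z)|\ll m_3$, and the residues of $T_1(x)$, $T_2(y)$, $T_3(z)$ lie in $x+H-H-H$, $y+H$, $z+H$ respectively;
\item[(c)] for random $x\in G$ and a constant $c>0$,
\[
 \E|T_1(x)|\ll m_1,\qquad \E|U(x)|\ll Ke^{-c\omega}+\ell^2,\qquad \Prob(U(x)\ne\emptyset)\ll Ke^{-c\omega}+\ell^3/K.
\]
\end{itemize}
The constants do not depend on $m_1,m_2,m_3$.
\end{lemma}

\begin{proof}
\emph{Step 1: typical progressions.} Choose $\lambda_1,\ldots,\lambda_D,y,z\in G$ at random. Let $\mathcal A_y$ consist of the $b\in B_0$ with $\bar b\in y+H$, counted with multiplicity in the $K$ terms of the progression. For $s\in[2Q,2RQ)$ let $d_y(s)$ be the number of $b\in\mathcal A_y$ with $s-b\in B$. The terms of $y+H$ are uniform and pairwise independent. So $d_y(s)$ has mean $\mu(s)=K\rho(s)/Q$ and variance at most $\mu(s)$.

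Call $s$ \emph{$y$-regular} if $\rho(s)\ge c_0Q\ell^{-2}$ and $|d_y(s)-\mu(s)|\le\mu(s)/2$. For such $s$, Lemma~\ref{goldbach}(i) gives
\begin{equation}\label{regular}
 \tfrac12c_0K\ell^{-2}\le d_y(s)\ll K\ell^{-2}\log\ell.
\end{equation}
Put $w_y(s)=0$ if $s$ is $y$-regular, and $w_y(s)=K\ell^{-2}+d_y(s)$ otherwise. If $\rho(s)\ge c_0Q\ell^{-2}$, then $w_y(s)\ll(d_y(s)-\mu(s))^2/\mu(s)$, so $\E w_y(s)\ll1$. For the $O(Q\ell^{-2})$ remaining $s$ we have $\E w_y(s)\ll K\ell^{-2}\ll\ell^2$. Hence $\E\sum_sw_y(s)\ll Q$. We use the same notation with $z$ in place of $y$.

The residues of $\mathcal A_y+\mathcal A_z$ lie in $y+z+H+H$. This set has $O(K)$ elements, and $z$ is independent of $w_y$. So the sum of $w_y$ over $\mathcal A_y+\mathcal A_z$ has mean $O(K)$. By the inequalities of Markov and Chebyshev, with probability at least $0.99$ the $K$ terms of $H$ are distinct and
\begin{equation}\label{typical}
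 |\mathcal A_y|,|\mathcal A_z|\asymp\frac K\ell,\qquad \sum_s\big(w_y(s)+w_z(s)\big)\ll Q,\qquad \sum_{s\in\mathcal A_y+\mathcal A_z}w_y(s)\ll K.
\end{equation}
For at least half of the choices of directions, this holds for at least half of the pairs $(y,z)$. Fix such directions. In the next two steps $(y,z)$ is one of these pairs.

\emph{Step 2: good integers.} For $n\in I:=[6Q,(R+3)Q)$, consider the triples
\[
 (a_1,a_2,a_3)\in B\times\mathcal A_y\times\mathcal A_z,\qquad a_1+a_2+a_3=n.
\]
A given $a_1$, $a_2$ or $a_3$ occurs in at most $d_y(n-a_1)$, $d_z(n-a_2)$ or $d_y(n-a_3)$ triples respectively. Discard a triple unless $n-a_1$ and $n-a_3$ are $y$-regular and $n-a_2$ is $z$-regular. The number of discarded triples is at most
\[
 Z(n)=\sum_{\substack{s\in\mathcal A_y+\mathcal A_z\\ n-s\in B}}w_y(s)+\sum_{a\in\mathcal A_y}w_z(n-a)+\sum_{a\in\mathcal A_z}w_y(n-a).
\]
The number of all triples is
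\[
 \sum_{a\in\mathcal A_y}d_z(n-a)\ge\tfrac12c_0K\ell^{-2}|\mathcal A_y|-Z(n).
\]
Call $n$ \emph{good} if $Z(n)\le\frac18c_0K\ell^{-2}|\mathcal A_y|$, and \emph{bad} otherwise. A good $n$ retains $\gg K^2\ell^{-3}$ triples.

By \eqref{typical}, $\sum_{n\in I}Z(n)\ll KQ/\ell$. So $I$ contains $O(Q\ell^2/K)$ bad integers. Moreover, for $x\in G$ and all $n\in I$ with $\bar n\in x+y+z+H$, we have
\[
 Z(n)\le O(K)+\sum_{\bar s\in x+z+H-H}w_z(s)+\sum_{\bar s\in x+y+H-H}w_y(s).
\]
The average of the right side over $x$ is $O(K)$. Therefore the set of $x$ for which $x+y+z+H$ contains the residue of a bad integer has density $O(\ell^3/K)$.

\emph{Step 3: sampling.} Choose subsets $S_1\subseteq B\cap[Q,(R+3)Q)$, $S_2\subseteq\mathcal A_y$ and $S_3\subseteq\mathcal A_z$, putting each element into $S_i$ independently with probability $p_i=m_i\ell/K$. For a good $n$, let $X$ be the number of its retained triples in $S_1\times S_2\times S_3$. Then $\E X\gg K^2\ell^{-3}p_1p_2p_3=\omega$.

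Janson's inequality \cite[Theorem 2.18]{JLR} states that $\Prob(X=0)\le\exp(-(\E X)^2/\Delta)$, where $\Delta$ is the expected number of ordered pairs of selected triples, equal or not, that share a coordinate. Distinct triples share at most one coordinate, so \eqref{regular} gives
\[
 \frac{\Delta}{\E X}\le1+O\Big(\frac{K\log\ell}{\ell^2}\sum_{i<j}p_ip_j\Big)=1+O\Big(\omega\log\ell\sum_i\frac1{m_i}\Big)=1+o(1).
\]
Thus $\Prob(X=0)\le e^{-c\omega}$. By Markov's inequality we can fix the sets so that
\[
 |S_1|\ll m_1Q/K,\qquad |S_2|\ll m_2,\qquad |S_3|\ll m_3,
\]
and only $O(Qe^{-c\omega})$ good integers lie outside $S_1+S_2+S_3$.

\emph{Step 4: recurring patterns.} Regard $y,z$ as integers in $[Q]$. The sets $S_2-y$ and $S_3-z$ have $O(\ell^{0.9})$ elements, and they lie in the fixed set $\{0<n<2Q:\bar n\in H\}$ of size at most $2K$. So the pair $(S_2-y,S_3-z)$ takes at most $\exp(O(\ell^{0.9}\log\ell))$ values. Some value is therefore taken for at least $\exp(-\ell^{0.95})Q^2$ pairs $(y,z)$. Let $W_2,W_3$ be the two projections of this set of pairs. Fix one of its members $(y_0,z_0)$, with its sets $S_1,S_2,S_3$, and put
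\[
 T_1(x)=\{a\in S_1:\bar a\in x+H-H-H\},\quad T_2(y)=S_2+y-y_0,\quad T_3(z)=S_3+z-z_0.
\]
By the choice of $W_2$ and $W_3$, the last two sets lie in $B_0$, and (b) holds. Let $U(x)$ be the set of $u\in H$ for which some $n\in I$ with $\bar n=x+y_0+z_0+u$ lies outside $S_1+S_2+S_3$. Then (c) follows from Steps 2 and 3.

If $n$ is as in (a), then $n-(y-y_0)-(z-z_0)$ belongs to $I$, and hence to $S_1+S_2+S_3$. The summand from $S_1$ has its residue in $x+H-H-H$. This proves (a).
\end{proof}

We now define the objects on which the induction is carried out. Let $g\le h$. A \emph{$g$-system} consists of a block $H$ and $g$ \emph{places}. Place $i$ has a \emph{domain} $W_i\subseteq G$, a \emph{capacity} $m_i\ge1$, and sets $T_i(x)\subseteq B\cap[Q,\infty)$ with $|T_i(x)|\le m_i$ for $x\in W_i$. We require the following.
\begin{itemize}
\item[(S1)] If $x_i\in W_i$ for all $i$, $n\in[3gQ,RQ)$ and $\bar n\in x_1+\cdots+x_g+H$, then
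\[
 n\in T_1(x_1)+\cdots+T_g(x_g).
\]
\item[(S2)] The residues $\bar b-x$, where $1\le i\le g$, $x\in W_i$ and $b\in T_i(x)$, take only $Q^{o(1)}$ values.
\end{itemize}
The \emph{cost} of the system is $m_1\cdots m_g/|H|$. The system is \emph{small} if $|H|$ and all $m_i$ are at most $\ell^{O(1)}$, all domains have density at least $\exp(-O(\ell^{0.95}))$, and $\eps(W_1),\eps(W_2)\le\eps_0$.

There are three ways to modify a system.

\emph{Adding a trivial place.} If $g<h$, add a place with domain $\{\bar b:b\in B_0\}$, capacity $1$ and $T(\bar b)=\{b\}$. The result is a $(g+1)$-system of the same cost, and smallness is preserved.

\emph{Translation.} If $a_1+\cdots+a_g=0$ in $G$, replace $W_i$ by $W_i+a_i$ and $T_i(x)$ by $T_i(x-a_i)$.

\emph{An $(L,M)$-step at place $i$.} Let $L$ be a power of $2$, let $\lambda$ be a new direction, and put $L'=L+h(M-1)$. Replace $H$ by $H+\lambda[L]$, and replace $W_i$ and $T_i(x)$ by
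\[
 \{x:x+\lambda[L']\subseteq W_i\}\qquad\text{and}\qquad\bigcup_{v\in[L']}T_i(x+v\lambda).
\]
For $j\ne i$, replace $W_j$ by $W_j+\lambda[M]$. To a point $x$ of this set assign $T_j(x-v\lambda)$, for some $v\in[M]$ with $x-v\lambda\in W_j$. Property (S1) is preserved, because an element of $[L]$ plus $g-1$ elements of $[M]$ lies in $[L']$. The step multiplies $m_i$ by $L'$, multiplies $\eps(W_i)$ by at most $L'$, and multiplies the cost by $1+h(M-1)/L$. It multiplies the number of values in (S2) by at most $2L'$, so (S2) holds in all our applications.

\begin{lemma}\label{base}
There is a small $4$-system of cost $O(\log\ell)$.
\end{lemma}

\begin{proof}
Let $L\asymp\ell^4$ be a power of $2$. Apply Lemma~\ref{local} with
\[
 D=1,\qquad K=2L,\qquad m_2=m_3=\ell^{3/4},\qquad m_1=CK\ell^{-3/2}\log\ell,
\]
where the constant $C$ is so large that $Ke^{-c\omega}=o(1)$. Place $1$ consists of the sets $T_1(x)$. Its domain is the set of $x$ with $U(x)=\emptyset$ and $|T_1(x)|\le C'm_1$. By (c), its defect is at most $\eps_0$ if the constant $C'$ is large. Places $3$ and $4$ consist of the sets $T_2(y)$ and $T_3(z)$.

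By \eqref{defect}, we may choose the direction $\lambda$ so that for all but $o(Q)$ points $x\in G$ there is $\beta(x)\in B_0$ with $x-\overline{\beta(x)}\in\lambda[L]$. Place $2$ consists of the sets $\{\beta(x)\}$, and the block is $\lambda[L]$. Since $\lambda[L]+\lambda[L]\subseteq\lambda[K]$, property (S1) follows by applying (a) to $n-\beta(x_2)$. Property (S2) follows from (b). The cost is $O(m_1m_2m_3/L)=O(\log\ell)$.
\end{proof}

\begin{lemma}\label{square}
Let $k=O(\log\ell)$. A small system can be modified so that
\[
 \eps(W_1),\eps(W_2)\le\exp(-2^k).
\]
The cost is multiplied by at most $e^{2h}$, and $|H|,m_1,m_2$ are multiplied by at most $\exp(O(k^2))$. The other capacities are unchanged, and the other domains can only grow.
\end{lemma}

\begin{proof}
For $j=1,\ldots,k$, make a $(2^j,2)$-step at place $1$ and then a $(2^j,2)$-step at place $2$. By \eqref{defect}, each direction can be chosen so that the defect $\eps$ of the other one of these two places becomes at most $2\eps^2$. Let $\eps_j$ be the larger of the two defects after the $j$-th pair of steps. Then
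\[
 \eps_j\le2(2^j+h)^2\eps_{j-1}^2\le4^{j+1}h^2\eps_{j-1}^2.
\]
The numbers $\eta_j=4^{j+3}h^2\eps_j$ satisfy $\eta_j\le\eta_{j-1}^2$ and $\eta_0<1/e$. Hence $\eps_k\le\exp(-2^k)$. The cost is multiplied by $\prod_j(1+h2^{-j})^2\le e^{2h}$. The remaining assertions follow from the definition of a step.
\end{proof}

The next lemma replaces a cost by the square of its logarithm.

\begin{lemma}\label{recursion}
Suppose that $2g+6\le h$ and $3\le\Omega\ll\log\ell$. From two small $g$-systems of cost $O(\Omega)$ with jointly free directions, one obtains a small $(2g+6)$-system of cost $O((\log\Omega)^2)$.
\end{lemma}

\begin{proof}
We index the two systems by a superscript $k\in\{1,2\}$. Let $K\asymp\ell^{5/2}$ be a power of $2$.

\emph{Step 1: preparing the systems.} Add six trivial places to each system. Use Lemma~\ref{square}, with $O(\log\log\ell)$ pairs of steps, to make the defect of place $1$ at most $\ell^{-10}$. Then make an $(L,L)$-step at place $1$ with $L\asymp\ell^3$. By \eqref{defect}, we obtain $(g+6)$-systems with blocks $H^k$ and data $W_i^k,m_i^k,T_i^k$ such that
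\begin{equation}\label{prepared}
 \eps(W_1^k)\ll\ell^{-7},\qquad \eps(W_{g+j}^k)\ll\ell^{-2},\qquad m_{g+j}^k=1\qquad(1\le j\le6).
\end{equation}
These systems are small and have cost $O(\Omega)$. After increasing $m_1^k$, we may assume that $m_1^k\cdots m_g^k\asymp\Omega|H^k|$.

Put $E^k=\nu_k[K]$, where $\nu_k$ is a new direction. By \eqref{digits},
\begin{equation}\label{split}
 H^k+E^k=F_1^k+\cdots+F_g^k,\qquad |F_1^k|\ll m_1^kK/\Omega,\qquad |F_i^k|\le m_i^k\quad(2\le i\le g).
\end{equation}
Let $C$ be a constant such that $|F_i^k|\le\ell^C$ for all $i$ and $k$.

\emph{Step 2: two coverings with holes.} Fix $D$ with $(3/2)^D\ge C+1$. For each $k$, take new random directions and form a block
\[
 J^k=\lambda_0[K]+\lambda_1[2]+\cdots+\lambda_D[2].
\]
Add these progressions, one at a time, to the set of residues of $B_0$. By \eqref{defect} and Markov's inequality, with probability $1-o(1)$ the first makes the defect at most $1/\ell$, and each later one reduces a defect $\eps$ to at most $\eps^{3/2}$. In this event there is a function $\beta_k$, defined on a set of defect at most $\ell^{-C-1}$, with
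\[
 \beta_k(x)\in B_0,\qquad x-\overline{\beta_k(x)}\in J^k.
\]

Apply Lemma~\ref{local} to the same directions, with all lengths multiplied by $g+1$. Take $\omega=C'\log\Omega$ for a large constant $C'$, and take the three parameters $m_i$ equal, so that they are $\asymp(K\log\Omega)^{1/3}$. For at least half of all $x$ we have $|T_1(x)|\ll(K\log\Omega)^{1/3}$ and $|U(x)|\ll K/\Omega$. Regard these $x$ as integers in $[Q]$. The sets $T_1(x)-x$ have $O(\ell^{0.9})$ elements and lie in a fixed set of size $O(K)$. Hence $T_1(x)-x$ is constant on a set of these $x$ of density at least $\exp(-\ell^{0.95})$. Fix a point $x_0$ of this set, and put $U^k=U(x_0)$. For any other point $x$ of it, we can apply (a) at $x_0$ to the integer $n-(x-x_0)$.

In this way we obtain three families of sets for each $k$. Denote them by $T_j^*(x)$, $x\in V_j$, where $j=1,2,3$ for $k=1$ and $j=4,5,6$ for $k=2$. Each $V_j$ has density at least $\exp(-\ell^{0.95})$, and
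\[
 |T_j^*(x)|\ll(K\log\Omega)^{1/3},\qquad |U^k|\ll K/\Omega.
\]
For $x_j\in V_j$ and $n\in[9Q,RQ)$ we have
\begin{equation}\label{holes}
 \bar n\in\sum_{j=3k-2}^{3k}x_j+\big((g+1)J^k\setminus U^k\big)\quad\Longrightarrow\quad n\in\sum_{j=3k-2}^{3k}T_j^*(x_j),
\end{equation}
where $(g+1)J^k$ is the $(g+1)$-fold sumset. Finally, \eqref{digits} gives
\begin{equation}\label{split2}
 E^k+J^k=C_1^k+\cdots+C_6^k,\qquad |C_j^k|\ll K^{1/3}.
\end{equation}

\emph{Step 3: the new system.} Its block is
\[
 H=(H^1+E^1+J^1)+(H^2+E^2+J^2).
\]
Its places are labelled $(k,i)$, with $k\in\{1,2\}$ and $1\le i\le g$, and $j$, with $1\le j\le6$. Put
\begin{align*}
 T_{k,1}(x)&=\beta_k(x+F_1^k)\cup\bigcup_{u\in U^{3-k}}T_1^k(x+u),\\
 T_{k,i}(x)&=\beta_k(x+F_i^k)\cup T_i^k(x)\qquad(2\le i\le g),\\
 T_j(x)&=T_j^*(x)\cup\bigcup_{k=1}^2\ \bigcup_{v\in C_j^k}T_{g+j}^k(x+v).
\end{align*}
The domain of each place is the set of $x$ for which every term on the right is defined. Property (S2) is clear. The three kinds of places have capacities $O(m_1^kK/\Omega)$, $O(m_i^k)$ and $O((K\log\Omega)^{1/3})$. The product of all capacities is therefore
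\[
 \ll K|H^1|\cdot K|H^2|\cdot(K\log\Omega)^2\ll|H|(\log\Omega)^2,
\]
which is the required bound for the cost.

Each expression $\beta_k(x+F_i^k)$ is defined for all but $o(Q)$ points $x$. By \eqref{prepared}, the same holds for the unions over $U^{3-k}$ and over $C_j^k$. So the places $(1,1)$ and $(2,1)$ have defect $o(1)$, and we take them as the first two places.

To control the other domains, translate the two systems of Step 1 before making the definitions above. The shifts at places $2,\ldots,g+6$ are chosen at random, and the shift at place $1$ compensates for them. This does not affect the previous paragraph. Each remaining domain is now an intersection of two or three sets, all but one of which are shifted independently. Its mean density is the product of their densities. Different domains involve different shifts, so we can choose the shifts to give all of them density at least $\exp(-O(\ell^{0.95}))$. Thus the smallness conditions hold.

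\emph{Step 4: verification of} (S1). Let $x_{k,i}$ and $x_j$ lie in their domains, and let $n\in[3(2g+6)Q,RQ)$ satisfy
\[
 \bar n=\sum_{k,i}x_{k,i}+\sum_jx_j+(f^1+e^1)+(f^2+e^2),\qquad f^k\in H^k+E^k,\quad e^k\in J^k.
\]
Write $f^k=\sum_if_i^k$ with $f_i^k\in F_i^k$, and put
\[
 b^k=\sum_{i=1}^g\beta_k(x_{k,i}+f_i^k),\qquad u^k=\sum_{i=1}^gx_{k,i}+f^k+e^k-\overline{b^k}.
\]
Then $b^k\in\sum_iT_{k,i}(x_{k,i})$, $b^k<2gQ$ and $u^k\in(g+1)J^k$.

Suppose first that $u^1\notin U^1$ and $u^2\notin U^2$. Let $n_2\in[9Q,10Q)$ have residue $x_4+x_5+x_6+u^2$. Then $n_1=n-b^1-b^2-n_2$ lies in $[9Q,RQ)$ and has residue $x_1+x_2+x_3+u^1$. Applying \eqref{holes} to $n_1$ and $n_2$ gives the required representation of $n$.

Otherwise we may assume, by symmetry, that $u^1\in U^1$. By \eqref{split2}, there are $v_j\in C_j^2$ with $f^2+e^2\in H^2+v_1+\cdots+v_6$. The integer $n-b^1$ lies in $[3(g+6)Q,RQ)$, and its residue lies in
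\[
 (x_{2,1}+u^1)+\sum_{i=2}^gx_{2,i}+\sum_{j=1}^6(x_j+v_j)+H^2.
\]
Property (S1) of the second system of Step 1 now gives
\[
 n-b^1\in\sum_{i=1}^gT_{2,i}(x_{2,i})+\sum_{j=1}^6T_j(x_j).
\]
Adding $b^1$, we again obtain the required representation.
\end{proof}

\begin{lemma}\label{complete}
If $g\le h$ and there is a small $g$-system of cost $O(\Omega)$, then there is an $h$-system of cost $O(\Omega)$ in which every domain is $G$, and $|H|$ and all capacities are $Q^{o(1)}$.
\end{lemma}

\begin{proof}
Add $h-g$ trivial places. Apply Lemma~\ref{square} with the least $k$ such that $2^k>\ell$. The first two defects are then less than $1/Q$, so $W_1=W_2=G$. All further steps are made at place $1$, and they preserve $W_1=G$.

Make an $(L,L)$-step with $L\asymp\exp(\ell^{0.96})$. By \eqref{defect}, its direction can be chosen so that all defects become at most $1/\ell$. Then make $(2^j,2)$-steps for $j=1,2,\ldots$. At each of them, a proportion $1-o(1)$ of the directions reduces every defect $\eps$ to at most $\eps^{3/2}$. After $O(\log\ell)$ steps all defects are less than $1/Q$, and so they vanish. The cost has grown by a bounded factor. The capacities and $|H|$ have grown by a factor $\exp(O(\ell^{0.96}))$.
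\end{proof}

It remains to move the block around $G$. Since the number of directions is unbounded, we need a covering lemma whose constant does not depend on it.

\begin{lemma}\label{tiling}
Let $\Gamma=\lambda_1[L_1]+\cdots+\lambda_t[L_t]\subseteq G$, and suppose that the terms of $\Gamma^+=\sum_j\lambda_j[2tL_j]$ are distinct. Then $G$ is covered by at most $2Q/|\Gamma|$ translates of $\Gamma$.
\end{lemma}

\begin{proof}
Choose $y_1,y_2,\ldots\in G$ at random. Each $y_s+\Gamma^+$ is a union of $(2t)^t$ translates of $\Gamma$, which we call its cells. Keep a cell of $y_s+\Gamma^+$ unless it is contained in $y_{s'}+\Gamma^+$ for some $s'<s$. Almost surely the kept cells cover $G$, as one sees by taking the first $y_s+\Gamma^+$ that contains a given point.

A fixed translate of $\Gamma$ lies in a random translate of $\Gamma^+$ with probability at least $p=(2t-1)^t|\Gamma|/Q$. So the expected number of kept cells is at most
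\[
 (2t)^t\sum_{s\ge1}(1-p)^{s-1}=\Big(1-\frac1{2t}\Big)^{-t}\frac Q{|\Gamma|}\le\frac{2Q}{|\Gamma|}.\qedhere
\]
\end{proof}

The last lemma covers an interval while keeping one prescribed integer unrepresented.

\begin{lemma}\label{cover}
Let $1\le\Omega\ll\log\ell$, and suppose that there is a system as in the conclusion of Lemma~\ref{complete}. Let $S\subseteq B$ satisfy $|S|\le\ell Q^{1/h}$, and let $N$ be an integer with $N\notin hS$.
\begin{itemize}
\item[(i)] There is a set $C\subseteq B\cap[Q,RQ)$ such that
\[
 |C|\ll(\Omega Q)^{1/h},\qquad [3hQ,RQ)\setminus\{N\}\subseteq hC,\qquad N\notin h(S\cup C).
\]
\item[(ii)] If $a\in S$ and $N-a\in[3hQ,RQ)$, then there is a set $C'\subseteq B\cap[Q,RQ)$ such that
\[
 |C'|<h,\qquad N\in h(S\cup C'),\qquad N\notin h\big((S\cup C')\setminus\{a\}\big).
\]
\end{itemize}
The implied constant does not depend on $S$ or $N$.
\end{lemma}

\begin{proof}
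We shall enlarge $S$ several times, always keeping $|S|\le2\ell Q^{1/h}$ and $N\notin hS$.

\emph{Step 1: covering most of a set.} Let $\mathcal L\subseteq[3hQ,RQ)$. We claim that there is $C\subseteq B\cap[Q,RQ)$ with $|C|\ll Y:=(\Omega Q)^{1/h}$, $N\notin h(S\cup C)$ and
\begin{equation}\label{most}
 |\mathcal L\setminus hC|\le Q^{-1/h+o(1)}|\mathcal L|+Q^{o(1)}.
\end{equation}
Let $\Theta\subseteq G$ be the set of values in (S2). For $1\le i<h$ put $X_i=\mu_i[\lceil Y/m_i\rceil]$, with $\mu_i\in G$ random, and let
\[
 \Gamma=H+X_1+\cdots+X_{h-1},\qquad \Xi=H-h\Theta+\sum_{i<h}(X_i-X_i).
\]
The progression $\Gamma$ has $t=O(\log\ell)$ directions. For the terms of $\Gamma^+$ to be distinct, $Q^{1-1/h+o(1)}$ relations must fail. Those which involve no $\mu_i$ fail because the directions of $H$ are free. Each of the others holds with probability $1/Q$. Similarly, a fixed residue outside $H-h\Theta$ lies in $\Xi$ with probability at most $Q^{-1/h+o(1)}$, and $|H-h\Theta|=Q^{o(1)}$. So we can fix the $\mu_i$ such that Lemma~\ref{tiling} applies to $\Gamma$, and the number of $n\in\mathcal L$ with $\overline{n-N}\in\Xi$ is bounded by the right side of \eqref{most}.

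Lemma~\ref{tiling} gives a set $X_h$ with
\[
 X_1+\cdots+X_h+H=G,\qquad |X_h|\le\frac{2Q}{|\Gamma|}\le\frac{2Qm_1\cdots m_{h-1}}{|H|Y^{h-1}}\ll\frac Y{m_h}.
\]
Choose $y_1,\ldots,y_h\in G$ at random. A \emph{slot} is a pair $(i,x)$ with $x\in X_i$, and it carries the set $T_i(x+y_i)$. Altogether the slots carry $O(Y)$ integers.

A \emph{configuration} is a list of $k\ge1$ slots $(i_\nu,x_\nu)$ and $h-k$ elements $s_\nu\in S$, with repetitions allowed. It is \emph{balanced} if it has one slot at each of the $h$ places. It is \emph{active} if
\[
 \bar N\in\sum_\nu(x_\nu+y_{i_\nu})+\sum_\nu\bar s_\nu+k\Theta.
\]
From every active balanced configuration delete the slot at place $h$. From every other active configuration delete the first slot. Let $C$ consist of the integers less than $RQ$ carried by the remaining slots. A representation of $N$ in $h(S\cup C)$ would give an active configuration with no deleted slot. Hence $N\notin h(S\cup C)$.

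Let $n\in\mathcal L$ with $\overline{n-N}\notin\Xi$. There is a tuple $(x_1,\ldots,x_h)\in X_1\times\cdots\times X_h$ with
\begin{equation}\label{tuple}
 \bar n\in\sum_{i=1}^h(x_i+y_i)+H.
\end{equation}
If $n\notin hC$, then by (S1) one of the slots $(i,x_i)$ was deleted. An active balanced configuration containing $(h,x_h)$ would give $\overline{n-N}\in\Xi$. So the tuple shares a slot with an active configuration which is not balanced.

There are at most $2Q$ tuples, and each shares a slot with at most $Q^{1-1/h+o(1)}$ configurations. If a configuration is not balanced, then the linear forms $\sum_\nu y_{i_\nu}$ and $\sum_iy_i$ are linearly independent. The probability that it is active and \eqref{tuple} holds is therefore at most $Q^{-2+o(1)}$. Hence $\Prob(n\notin hC)\le Q^{-1/h+o(1)}$, and some choice of the $y_i$ gives \eqref{most}.

\emph{Step 2: covering one integer.} Let $k\in\{h-1,h\}$ and $n\in[3hQ,RQ)$. We claim that there are $b_1,\ldots,b_k\in B\cap[Q,RQ)$ with sum $n$ such that
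\begin{equation}\label{avoid}
 N\notin c_1b_1+\cdots+c_kb_k+(h-c_1-\cdots-c_k)S
\end{equation}
whenever the integers $c_i\ge0$ are not all equal and have sum at most $h$. Here $0S=\{0\}$. For given $c_i$ and a given element of the last sumset, the two linear equations have $O(Q^{k-2})$ solutions. So \eqref{avoid} excludes at most $Q^{k-1-1/h+o(1)}$ tuples, and the claim follows from Lemma~\ref{goldbach}(iii).

\emph{Step 3: conclusion.} For (i), start with $\mathcal L=[3hQ,RQ)\setminus\{N\}$. Apply Step 1 a total of $h$ times, each time adding $C$ to $S$ and replacing $\mathcal L$ by $\mathcal L\setminus hC$. Only $Q^{o(1)}$ integers remain. Cover them one after another by Step 2 with $k=h$, each time adding the new elements to $S$. By \eqref{avoid}, a new representation of $N$ would have $c_1=\cdots=c_h=1$, which is impossible since $n\ne N$. The added elements form the required set.

For (ii), apply Step 2 with $k=h-1$ and $n=N-a$, and let $C'=\{b_1,\ldots,b_{h-1}\}$. Then $N\in h(S\cup C')$. By \eqref{avoid}, and since $2(h-1)>h$, every representation of $N$ has $c_1=\cdots=c_{h-1}=1$. Its remaining summand is $a$.
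\end{proof}

\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}

By Lemma~\ref{base}, for every large prime $Q$ there is a small $4$-system of cost $O(\log_2Q)$. Put $g_r=5\cdot2^{r-1}-6$, so that $g_2=4$ and $g_{r+1}=2g_r+6$. Induction with Lemma~\ref{recursion} shows that, if $r\ge3$ and $g_r\le h$, there is a small $g_r$-system of cost $O((\log_rQ)^2)$.

Put $\Omega(x)=\log\log x$ for Theorem~\ref{thm1}, and $\Omega(x)=(\log_rx)^2$ for Theorem~\ref{thm2}. By Lemma~\ref{complete}, we may apply Lemma~\ref{cover} with $\Omega=\Omega(Q)$ for all large primes $Q$. We shall construct a minimal asymptotic basis $A\subseteq B$ of order $h$ with
\begin{equation}\label{count}
 A(x)\ll(x\,\Omega(x))^{1/h}.
\end{equation}

For each large $j$ choose a prime $Q_j\in[2^j,2^{j+1})$, and put $I_j=[3hQ_j,RQ_j)$. Since $R=12h$ and $Q_{j+1}<4Q_j$, the intervals $I_j$ cover all large integers. Let $\sigma$ be the sequence
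\[
 1,\ 1,2,\ 1,2,3,\ \ldots.
\]
Begin with $S=\{1\}$ and a large index $j_1$. We enlarge $S$ in rounds, and we list its elements in the order in which they are added.

At the start of round $k$, the set $S$ is finite, has at least $k$ elements, and an index $j_k$ is given. Let $a_k$ be the $\sigma(k)$-th element of $S$. Choose $i_k\ge j_k$ with $Q_{i_k}>\max S$, and put
\[
 N_k=a_k+3hQ_{i_k}.
\]
Then $N_k\notin hS$. Let $j_{k+1}$ be the least index with $Q_{j_{k+1}}>N_k$, so that $i_k<j_{k+1}\le i_k+O(1)$. For $j=j_k,\ldots,j_{k+1}-1$ in turn, apply Lemma~\ref{cover}(i) with $Q=Q_j$ and $N=N_k$, and add the resulting set to $S$. Then apply Lemma~\ref{cover}(ii) with $Q=Q_{i_k}$, $N=N_k$ and $a=a_k$, and add the resulting set to $S$. This ends the round.

The prime $Q_j$ contributes $O((Q_j\Omega(Q_j))^{1/h})$ elements, all of them at least $Q_j$. Whenever $Q_j$ is used, only primes of index at most $j+O(1)$ have been used before. At that moment
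\[
 |S|\ll(Q_j\Omega(Q_j))^{1/h},
\]
so the size hypothesis of Lemma~\ref{cover} holds if $j_1$ is large. Let $A$ be the union of all the sets $S$. Summing over the $j$ with $Q_j\le x$ gives \eqref{count}.

After round $k$, the set $hS$ contains $N_k$, and it contains $I_j\setminus\{N_k\}$ for $j_k\le j<j_{k+1}$. Hence $A$ is an asymptotic basis of order $h$. All elements added after round $k$ are at least $Q_{j_{k+1}}>N_k$. Therefore
\[
 N_k\notin h(A\setminus\{a_k\}).
\]
Every $a\in A$ equals $a_k$ for infinitely many $k$, and $N_k\to\infty$. So $A$ is minimal.

Finally, let $P=\{2a+1:a\in A\}$. This is a set of odd primes. An integer $n$ is a sum of $h$ elements of a subset of $A$ exactly when $2n+h$ is a sum of $h$ elements of the corresponding subset of $P$. Thus $P$ is a minimal $h$-basis, and $P(x)\le A(x)$. By \eqref{count}, Theorems~\ref{thm1} and \ref{thm2} follow. \qed

\end{document}
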